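\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\title[Absolute continuity via Riesz products]{A short proof of Kittle's
criterion for absolute continuity of self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{28A80, 42A55, 60G18}
\keywords{Self-similar measure, Bernoulli convolution, absolute continuity,
Riesz product}

\begin{document}

\begin{abstract}
Kittle proved that a homogeneous self-similar measure on $\R^d$ is absolutely
continuous when its Garsia entropy is close to the largest value allowed by its
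splitting rate. We give a short, self-contained proof, with a better constant.
We test the measure against bounded functions whose Fourier transforms are
supported in an annulus. The resulting norm is submultiplicative under
convolution, and a Riesz product bounds it in terms of Shannon entropy. One
induction then gives the theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Results for Bernoulli convolutions}

The purpose of this paper is to give a simple proof of the main theorem of
Kittle \cite{Kit}. We begin with its best known special case. The
\emph{Bernoulli convolution} with parameter $\lambda\in(0,1)$ is the law of
$\sum_{j\ge0}\pm\lambda^j$, where the signs are fair and independent. The
\emph{Mahler measure} of an algebraic number $\lambda$ with minimal polynomial
$c\prod_i(X-\lambda_i)$ over $\Z$ is
$M_\lambda=|c|\prod_i\max\{1,|\lambda_i|\}$.

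\begin{theo}\label{theo:bernoulli}
Suppose that $\lambda\in(\frac12,1)$ is algebraic, that no non-zero polynomial
with coefficients in $\{-1,0,1\}$ vanishes at $\lambda$, and that
\[
6\log(2\lambda^{-3})\,(\log M_\lambda-\log2)(\log M_\lambda)^2
<(\log M_\lambda-\log\lambda^{-1})^3 .
\]
Then the corresponding Bernoulli convolution is absolutely continuous.
\end{theo}

This contains \cite[Theorem 1.3]{Kit}, which has the larger factor
$27\lambda^{-2}$ in place of $6\log(2\lambda^{-3})$. As $\lambda\to1$, our
condition allows Mahler measures up to about $2.49$, compared with about $2.05$
in \cite{Kit}.

\subsection{Review of earlier work}

Garsia \cite{Gar} proved absolute continuity of Bernoulli convolutions with
$M_\lambda=2$. Building on the entropy methods of Hochman \cite{Hoc}, Varj\'u
\cite{Var} proved it for algebraic $\lambda$ sufficiently close to $1$ in terms
of $M_\lambda$. Kittle \cite{Kit} replaced Varj\'u's entropy between two scales
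by an $L^1$ quantity called \emph{detail}, and obtained
Theorem~\ref{theo:kittle} below. This is the work closest to ours.

Kittle and Kogler \cite{KK1} developed detail into the variance summation
method, a simplified version of which appears in \cite{KK2}. The method also
handles inhomogeneous systems. Their criterion requires the entropy to exceed a
large multiple of $\log\lambda^{-1}$, and it does not contain
Theorem~\ref{theo:kittle}.

For algebraic Bernoulli convolutions, recent preprints go much further. Cheng,
Fang, Ma and Zhang \cite[Theorem A]{CFMZ} show that, unless $\lambda^{-1}$ is a
Salem number, absolute continuity holds exactly when the Garsia entropy exceeds
$\log\lambda^{-1}$. See \cite[Section 1.4]{CFMZ} for the related work of
Kittle--Kogler, Cohen and Hokanson. We therefore claim no new Bernoulli
convolutions. Those results concern algebraic parameters, whereas
Theorem~\ref{theo:kittle} has no arithmetic hypothesis and holds in every
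dimension. The only earlier proof of it in full generality that we know is the
original one.

\subsection{Results for general self-similar measures}

Fix $\lambda\in(0,1)$, an orthogonal map $U$ of $\R^d$, vectors
$a_1,\dots,a_k\in\R^d$ that are not all equal, and a probability vector
$(p_1,\dots,p_k)$. Let $F$ be the iterated function system consisting of the
maps $S_i(x)=\lambda Ux+a_i$ with weights $p_i$. In the language of \cite{Kit},
$F$ has \emph{uniform contraction ratio and uniform rotation}.

Let $X_0,X_1,\dots$ be independent, each with law $\sum_ip_i\delta_{a_i}$.
Write $\mu_F$ and $\mu_n$ for the laws of
\[
\sum_{j=0}^{\infty}(\lambda U)^jX_j
\qquad\text{and}\qquad
\sum_{j=0}^{n-1}(\lambda U)^jX_j
\]
respectively. Splitting the series after $n$ terms gives
\begin{equation}\label{eq:split}
\mu_F=\mu_n*\big((\lambda U)^n\big)_*\mu_F .
\end{equation}
The case $n=1$ says that $\mu_F$ is the self-similar measure of $F$.

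\begin{defi}
Let $V_n$ be the set of all points $S_{i_1}\circ\dots\circ S_{i_n}(0)$, and let
$\Delta_n$ be the least distance between two distinct points of $V_n$. The
\emph{splitting rate} and the \emph{Garsia entropy} of $F$ are
\[
M_F=\limsup_{n\to\infty}\Delta_n^{-1/n},
\qquad
h_F=\liminf_{n\to\infty}\frac{H(\mu_n)}{n},
\]
where $H$ is Shannon entropy. All logarithms are natural.
\end{defi}

The measure $\mu_n$ is supported on $V_n$, and all the sets $V_n$ lie in one
ball. Changing only the last digit shows that $\Delta_n=O(\lambda^n)$, so
$M_F\ge\lambda^{-1}$. We assume throughout that $M_F<\infty$, as is implicit in
the following statement.

\begin{theo}[{Kittle \cite[Theorem 1.13]{Kit}}]\label{theo:kittle}
The measure $\mu_F$ is absolutely continuous if
\begin{equation}\label{eq:kittle}
(d\log M_F-h_F)(\log M_F)^2
<\frac{\lambda^2}{27}(\log M_F-\log\lambda^{-1})^3 .
\end{equation}
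\end{theo}

We prove a stronger form of it.

\begin{theo}\label{theo:main}
The measure $\mu_F$ is absolutely continuous if, for some $M\ge M_F$,
\begin{equation}\label{eq:main}
6\log(2\lambda^{-3})\,(d\log M-h_F)(\log M)^2
<(\log M-\log\lambda^{-1})^3 .
\end{equation}
\end{theo}

To see that this implies Theorem~\ref{theo:kittle}, note that
\[
6\log(2\lambda^{-3})\le 9(1+2\log\lambda^{-1})\le 9\lambda^{-2}.
\]
Since the right side of \eqref{eq:kittle} is non-negative, \eqref{eq:kittle}
implies \eqref{eq:main} with $M=M_F$.

\subsection{Outline of the proof}

From now on all probability measures are compactly supported. We write
$\hat g(\xi)=\int g(x)e^{-2\pi ix\cdot\xi}\,dx$ and call the support of
$\hat g$ the \emph{spectrum} of $g$.

\begin{defi}
For $m\in\Z$, let $\G_m$ be the set of real Schwartz functions $g$ on $\R^d$
with $|g|\le1$ and with spectrum in the annulus
$\{\lambda^{-m}\le|\xi|\le\lambda^{-m-2}\}$. The \emph{amplitude} of a
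probability measure $\nu$ at level $m$ is
\[
A_m(\nu)=\sup_{g\in\G_m}\int g\,d\nu\ \in[0,1].
\]
\end{defi}

The proof uses three facts about amplitude. The first two follow quickly from
the definition and are proved in Section~\ref{sec:amplitude}.

\begin{lemm}\label{lemm:product}
For all $n\ge1$ and $j\in\Z$ we have
\[
A_{n+j}(\mu_F)\le A_{n+j}(\mu_n)\,A_j(\mu_F).
\]
In particular, $A_j(\mu_F)$ is non-increasing in $j$.
\end{lemm}

\begin{lemm}\label{lemm:ac}
A probability measure $\nu$ with $\sum_{m\ge0}A_m(\nu)<\infty$ is absolutely
continuous.
\end{lemm}

The third fact, proved in Section~\ref{sec:entropy}, says that a discrete
measure of nearly maximal entropy has small amplitude at most levels. Put
\[
\chi=\log\lambda^{-1},\qquad s=2+\lceil(\log2)/\chi\rceil ,
\]
so that
\begin{equation}\label{eq:s}
\lambda^{s-2}\le\tfrac12
\qquad\text{and}\qquad
s\chi\le\log(2\lambda^{-3}).
\end{equation}

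\begin{prop}\label{prop:entropy}
For each ball $B\subset\R^d$ there is a constant $C=C(d,\lambda,B)$ with the
following property. Let $N\ge0$ be an integer, and let $\nu$ be a probability
measure whose support lies in $B$ and consists of points at mutual distance at
least $\lambda^N$. Then
\[
\sum_{m=0}^{N}A_m(\nu)^2\le 2s\,\big(d\chi N-H(\nu)+C\big).
\]
\end{prop}

In Section~\ref{sec:main} we square the inequality of
Lemma~\ref{lemm:product}, sum over $j$, and apply
Proposition~\ref{prop:entropy} to $\mu_n$. This shows by induction that
$A_N(\mu_F)=O(N^{-\beta})$ for some $\beta>1$, and Lemma~\ref{lemm:ac}
finishes the proof. Section~\ref{sec:example} contains an example.

The general plan is due to Varj\'u and Kittle: entropy and separation make
finite parts of the series somewhat smooth, and convolution multiplies the
gains. In particular, Lemma~\ref{lemm:ac} is the counterpart of
\cite[Lemma 1.18]{Kit}, and the passage from a power saving in
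$\log(1/\text{scale})$ to a density is the same as there.

The tools are also classical. Amplitude is a norm of the kind used for
restrictions of Fourier transforms to closed sets.
Proposition~\ref{prop:entropy} is a version of Chang's lemma \cite{Cha}, with
characters replaced by band-limited functions. Its proof follows the standard
Riesz product proof of Rudin's inequality \cite{Rud} (see
\cite[Section 3.2]{Lee}) and ends with a sampling estimate of
Plancherel--P\'olya type. A related bound for the entropy of finite Bernoulli
sums, in terms of individual Fourier coefficients at lacunary frequencies,
appears in \cite[Proposition 6.2]{Sal}. None of these results is assumed below.

The simplification comes from using amplitude in place of detail. The product
bound for detail \cite[Theorem 1.19]{Kit} loses a constant for each factor and
needs hypotheses on a long range of scales. Amplitude is exactly
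submultiplicative at a single level, so the construction of admissible
intervals and the optimisation of their parameters disappear. The Riesz product
works directly with Shannon entropy, so we also need no heat equation,
differential entropy, Fisher information or entropy inequalities for sums.

\section{Amplitude at a level}\label{sec:amplitude}

\subsection{Behaviour under convolution}

\begin{proof}[Proof of Lemma~\ref{lemm:product}]
Let $\nu,\nu'$ be probability measures and let $g\in\G_m$. The function
\[
G(x)=\int g(x+y)\,d\nu'(y)
\]
is a real Schwartz function whose spectrum is contained in that of $g$. Since
$\G_m$ is invariant under translation and change of sign, $|G|\le A_m(\nu')$.
Thus $G$ is $A_m(\nu')$ times an element of $\G_m$. As
$\int g\,d(\nu*\nu')=\int G\,d\nu$, we obtain
\[
A_m(\nu*\nu')\le A_m(\nu)\,A_m(\nu').
\]
Next, $g\mapsto g\circ(\lambda U)^n$ is a bijection from $\G_{n+j}$ to $\G_j$,
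so $A_{n+j}\big(((\lambda U)^n)_*\mu_F\big)=A_j(\mu_F)$. The stated inequality
now follows from \eqref{eq:split}. Monotonicity follows because
$A_{n+j}(\mu_n)\le1$.
\end{proof}

\subsection{A condition for absolute continuity}

Fix a real even Schwartz function $\phi$ with $\hat\phi\ge0$, such that
$\hat\phi(\xi)=1$ for $|\xi|\le1$ and $\hat\phi(\xi)=0$ for
$|\xi|\ge\lambda^{-1}$. Put $\phi_m(x)=\lambda^{-md}\phi(\lambda^{-m}x)$. Then
$\hat\phi_m(\xi)=1$ for $|\xi|\le\lambda^{-m}$ and $\hat\phi_m(\xi)=0$ for
$|\xi|\ge\lambda^{-m-1}$.

\begin{proof}[Proof of Lemma~\ref{lemm:ac}]
Let $\psi_m=\phi_{m+1}-\phi_m$. If $u\in C_c^\infty(\R^d)$ is real and
$|u|\le1$, then $u*\psi_m$ is $2\|\phi\|_1$ times an element of $\G_m$. Hence
\[
\int u\cdot(\nu*\psi_m)\,dx=\int u*\psi_m\,d\nu\le2\|\phi\|_1A_m(\nu).
\]
Taking the supremum over $u$ gives $\|\nu*\psi_m\|_1\le2\|\phi\|_1A_m(\nu)$.
These norms are summable, so $\nu*\phi_m$ converges in $L^1$. Since
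$\int\phi=1$, it also converges to $\nu$ in the sense of distributions. The
$L^1$ limit is therefore a density for $\nu$.
\end{proof}

\section{Bounding amplitude by entropy}\label{sec:entropy}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $V$ be the support of $\nu$, and let $J$ be the intersection of
$\{0,\dots,N\}$ with a residue class modulo $s$. For each $m\in J$ choose
$g_m\in\G_m$ and put $t_m=\int g_m\,d\nu$. It suffices to prove that
\begin{equation}\label{eq:class}
\frac12\sum_{m\in J}t_m^2\le d\chi N-H(\nu)+C ,
\end{equation}
since we can then take the supremum over the $g_m$ and add over the $s$
classes. Consider the Riesz product
\[
P=\prod_{m\in J}(1+g_m\tanh t_m)>0 .
\]
We bound $\sum_{x\in V}P(x)$ from below and from above.

\smallskip
\emph{Lower bound.} For $|y|\le1$ and $t\in\R$, convexity gives
\[
e^{ty}\le\cosh t+y\sinh t\le e^{t^2/2}(1+y\tanh t).
\]
Thus $\log P\ge\sum_{m\in J}(t_mg_m-t_m^2/2)$, and so
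$\int\log P\,d\nu\ge\frac12\sum_{m\in J}t_m^2$. By Jensen's inequality,
\begin{equation}\label{eq:lower}
\frac12\sum_{m\in J}t_m^2+H(\nu)
\le\sum_{x\in V}\nu(\{x\})\log\frac{P(x)}{\nu(\{x\})}
\le\log\sum_{x\in V}P(x).
\end{equation}

\smallskip
\emph{Upper bound.} The function $P-1$ is a linear combination of products
$g_{m_1}\cdots g_{m_r}$ with $r\ge1$ and $m_1>\dots>m_r$ in $J$. Every point in
the spectrum of such a product differs from a point in the spectrum of
$g_{m_1}$ by a vector of length at most
\[
\sum_{i\ge1}\lambda^{-(m_1-is)-2}=\theta\lambda^{-m_1},
\qquad\text{where }\theta=\frac{\lambda^{s-2}}{1-\lambda^s}.
\]
By \eqref{eq:s} we have $\theta<1$. Since $0\le m_1\le N$, the spectrum of
$P-1$ lies in
\[
\{1-\theta\le|\xi|\le(\lambda^{-2}+\theta)\lambda^{-N}\}.
\]

Fix a Schwartz function $\rho\ge0$ with $\rho\ge1$ on $B$ and with spectrum in
$\{|\xi|<1-\theta\}$. For instance, take
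$\rho(x)=2\phi(\varepsilon x)^2/\phi(0)^2$ with
$\varepsilon=\varepsilon(d,\lambda,B)$ small. The spectra of $\rho$ and $P-1$
are disjoint, so by Plancherel's theorem the non-negative Schwartz function
$f=\rho P$ satisfies $\int f=\int\rho$. Moreover, its spectrum lies in the ball
about $0$ of radius $(\lambda^{-2}+1)\lambda^{-N}\le\lambda^{-N-s}$, again by
\eqref{eq:s}. Hence $f=f*\phi_{N+s}$, and
\[
\sum_{x\in V}P(x)\le\sum_{x\in V}f(x)
\le\Big(\int\rho\Big)\,\sup_{y\in\R^d}\sum_{x\in V}|\phi_{N+s}(x-y)| .
\]
For each $y$, the points $\lambda^{-N-s}(x-y)$ with $x\in V$ are at mutual
distance at least $1$. As $\phi$ decays rapidly, the sum of $|\phi|$ over any
such set is bounded by a constant depending only on $\phi$. Therefore
\[
\sum_{x\in V}P(x)\le e^{C}\lambda^{-dN}
\]
for some $C=C(d,\lambda,B)$. Together with \eqref{eq:lower}, this proves
\eqref{eq:class}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

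\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Since \eqref{eq:main} is strict, we may increase $M$ slightly and assume that
$M>M_F\ge\lambda^{-1}$. Put
\[
\tau=\frac{\chi}{\log M}\in(0,1),
\qquad
D=2s(d\chi-\tau h_F)=2s\chi\Big(d-\frac{h_F}{\log M}\Big).
\]
We have $D<\frac13(1-\tau)^3$. This is clear if $D\le0$, and otherwise it
follows from \eqref{eq:s} on dividing \eqref{eq:main} by $(\log M)^3$. So we
can fix $\beta>1$ with
\begin{equation}\label{eq:beta}
D<\frac{(1-\tau)^{2\beta+1}}{2\beta+1}.
\end{equation}

Let $N$ be large and let $n=\lfloor\tau N\rfloor$, so that $1\le n<N$. The
definitions of $M_F$ and $h_F$ give
\[
\Delta_n\ge M^{-n}\ge\lambda^N
\qquad\text{and}\qquad
H(\mu_n)\ge\tau h_FN-o(N).
\]
Hence, by Proposition~\ref{prop:entropy},
\begin{equation}\label{eq:budget}
\sum_{m=0}^NA_m(\mu_n)^2\le(D+o(1))N .
\end{equation}

Let $K_N=\max_{1\le j<N}j^\beta A_j(\mu_F)$. For $1\le j\le N-n$,
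Lemma~\ref{lemm:product} gives
\[
j^\beta A_N(\mu_F)\le j^\beta A_{n+j}(\mu_F)
\le j^\beta A_j(\mu_F)\,A_{n+j}(\mu_n)\le K_N\,A_{n+j}(\mu_n).
\]
Square this and sum over $j$. On the left we use
\[
\sum_{j=1}^{N-n}j^{2\beta}\ge\int_0^{(1-\tau)N}t^{2\beta}\,dt ,
\]
and on the right we use \eqref{eq:budget}. After dividing by $N$ we get
\[
\frac{(1-\tau)^{2\beta+1}}{2\beta+1}\,\big(N^\beta A_N(\mu_F)\big)^2
\le(D+o(1))\,K_N^2 .
\]
By \eqref{eq:beta}, for all large $N$ we have $N^\beta A_N(\mu_F)\le K_N$, that
is, $K_{N+1}=K_N$. The sequence $K_N$ is therefore bounded, which means that
$A_N(\mu_F)=O(N^{-\beta})$. Since $\beta>1$, Lemma~\ref{lemm:ac} shows that
$\mu_F$ is absolutely continuous.
\end{proof}

\subsection{The case of Bernoulli convolutions}

\begin{proof}[Proof of Theorem~\ref{theo:bernoulli}]
Let $F$ consist of the maps $x\mapsto\lambda x\pm1$ with equal weights. The
$2^n$ sums $\sum_{j<n}\pm\lambda^j$ are distinct by hypothesis, so
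$h_F=\log2$. Garsia \cite[Lemma 1.51]{Gar} showed that there are constants
$c,\kappa>0$, depending only on $\lambda$, such that
$|p(\lambda)|\ge cn^{-\kappa}M_\lambda^{-n}$ for every polynomial $p$ of degree
at most $n$ with coefficients in $\{-1,0,1\}$ and $p(\lambda)\ne0$. Two
distinct points of $V_n$ differ by $2p(\lambda)$ for such a polynomial, so
$M_F\le M_\lambda$. Now apply Theorem~\ref{theo:main} with $M=M_\lambda$.
\end{proof}

\section{An example}\label{sec:example}

The gain in the constant is largest for small $\lambda$. We illustrate this
with projections of a carpet, in directions that need not be algebraic.

\begin{prop}
Let $b\ge10$ be an integer and let $t$ be a real number with irrationality
exponent $2$, for example $t=e$. Let $F$ consist of the maps
$x\mapsto x/b+i+jt$ with equal weights, where $(i,j)$ ranges over all but one
of the pairs in $\{0,\dots,b-1\}^2$. Then $\mu_F$ is absolutely continuous.
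\end{prop}

\begin{proof}
Each point of $V_n$ has the form $b^{1-n}(p+qt)$ with integers $0\le p,q<b^n$,
whose base $b$ digits record the maps used. As $t$ is irrational, different
words give different points, and so $h_F=\log(b^2-1)$. The hypothesis on $t$
gives $\Delta_n\ge c_\varepsilon b^{-(2+\varepsilon)n}$ for every
$\varepsilon>0$, so $M_F\le b^2$. With $M=b^2$, condition \eqref{eq:main} reads
\[
24\log(2b^3)\,\log\frac{b^2}{b^2-1}<\log b .
\]
The left side is at most $96(\log b)/(b^2-1)$, so this holds for $b\ge10$.
\end{proof}

By comparison, \eqref{eq:kittle} with $b^2$ in place of $M_F$ requires
$b>e^{108}$.

\end{document}
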